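\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{On the cusps and the weights of orthogonal modular forms
which are singular modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions of Wang and Williams on modular forms for
${\rm O}(2,n)$ which are singular modulo a good prime $p$.
Singularity modulo $p$ does not depend on the cusp.
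The expected congruence $k\equiv n/2-1$ mod $p$ for the weight holds in small
weights and for reflective Borcherds products with $p\ge 13$, but not in general.
We determine all weights which occur, and we show that
the congruence cannot be saved by passing to the filtration.
\end{abstract}

\section{Introduction and Main results}
A nonconstant holomorphic modular form for ${\rm O}(2,n)$ is called singular if its
Fourier expansion is supported on isotropic vectors.
This happens exactly when its weight is
\[ s:=\frac n2-1 \]
(cf.\ Borcherds \cite{Bor1}), so the property is the same at all cusps.
Modulo a prime $p$, one can ask instead that the expansion be supported on vectors
whose norm is divisible by $p$.
The following is known about this condition and its relatives.
\begin{itemize}\setlength{\itemsep}{-3pt}
\item
Katz \cite{Ka2} described the elliptic modular forms mod $p$ which are killed by
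Ramanujan's theta operator. Richter \cite{Ri} studied the heat operator on Jacobi forms mod $p$.
\item
Kikuta--Kodama--Nagaoka \cite{KKN} found that Igusa's cusp form of weight $35$,
which is a form for ${\rm O}(2,3)$, satisfies the condition for $p=23$.
\item
B\"ocherer--Kikuta \cite{BK} proved a weight congruence for Siegel modular forms under the stronger
condition that all coefficients of maximal rank vanish mod $p$.
\item
B\"ocherer--Kikuta--Takemori \cite{BKT} studied the weights in the mod $p$ kernels of the theta
operators on Siegel modular forms, mainly for weights which are small compared with $p$.
\item
Wang--Williams \cite{WW} introduced the condition for ${\rm O}(2,n)$, and showed that
many reflective Borcherds products satisfy it.
\end{itemize}
On the basis of their examples, Wang and Williams \cite[Section 2]{WW} record two expectations
without proof:
\begin{description}\setlength{\itemsep}{-3pt}
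\item[(A)] singularity mod $p$ is independent of the cusp;
\item[(B)] the weight $k$ of a form which is singular mod $p$ satisfies $k\equiv s$ mod $p$.
\end{description}
The purpose of this paper is to decide both.

Let $(L,Q)$ be an even lattice of signature $(2,n)$ with $n\ge 3$.
We assume that $L$ contains a totally isotropic plane, which is automatic for $n\ge 5$.
Let $p\ge 5$ be a prime not dividing $\det L$.
We fix an isomorphism $\C\cong\C_p$, and write $\OO\subset\C$ for the valuation ring,
$\mm$ for its maximal ideal and $\F=\overline{\F}_p$ for its residue field.
Orthogonal modular forms are holomorphic, of integral weight and of level prime to $p$
(see Subsection \ref{sub:orth}).
For the Fourier expansion of $F$ at a cusp we write
\[ F=\sum_{\lambda\in K}a(\lambda)\ee((\lambda,Z)),\qquad
\Delta F:=\sum_{\lambda\in K}Q(\lambda)a(\lambda)\ee((\lambda,Z)). \]
Here $\ee(x)=e^{2\pi ix}$ and $K$ is a unimodular $\Zp$-lattice of signature $(1,n-1)$.

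\begin{Def}
Suppose that $F$ is integral, i.e.\ all $a(\lambda)$ lie in $\OO$.
We call $F$ ``singular mod $p$'' if $F\not\equiv0$ and $\Delta F\equiv 0$ mod $\mm$.
We call $F$ ``essential'' if $a(\lambda)\notin\mm$ for some $\lambda\notin pK$.
\end{Def}
A form which is not essential, such as a $p$-th power, is killed by $\Delta$ mod $\mm$
for a trivial reason. Such forms have to be excluded from (B).

Our first theorem confirms (A), for every modulus.
\begin{Thm}\label{thm:cusp}
If $F$ is integral at one cusp, then it is integral at all cusps.
In this case, for every nonzero ideal $\mathfrak a$ of $\OO$, each of the conditions
\[ F\equiv 0 \bmod{\mathfrak a},\qquad \Delta F\equiv 0 \bmod{\mathfrak a} \]
is independent of the cusp.
\end{Thm}

The second theorem gives the exact replacement for (B).
\begin{Thm}\label{thm:wt}
Let $k$ be an integer. There is an essential form of weight $k$, of some level prime to $p$,
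which is singular mod $p$ if and only if
\begin{equation}\label{eq:wt}
k=s+a(p-1)+pw\quad\text{with}\quad a\in\Z_{\ge0},\ \ w\in\tfrac12\Z_{\ge0}.
\end{equation}
\end{Thm}
\begin{Cor}\label{cor:range}
For essential forms, {\rm (B)} holds in the range
\[ k<s+p-1\quad(n\text{ even}),\qquad k<s+\tfrac32p-1\quad(n\text{ odd}), \]
and it fails when $k$ is equal to the bound.
\end{Cor}

The term $a(p-1)$ in (\ref{eq:wt}) comes from the Hasse invariant.
One may therefore hope that a form which is singular mod $p$, and is not congruent to a form of
smaller weight, has weight $\equiv s$ or $0$ mod $p$. This is false too.
For a group $\Gamma$, let $R_k$ be the $\F$-space of reductions of integral forms of weight $k$
for $\Gamma$, and let $S_k\subset R_k$ be the kernel of $\Delta$.
\begin{Thm}\label{thm:filt}
Every group of level prime to $p$ has a subgroup $\Gamma$ of level prime to $p$
with the following properties.
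\begin{enumerate}\setlength{\itemsep}{-3pt}
\item
For every sufficiently large $k$, there is an essential form of weight $k$ for $\Gamma$ which is
singular mod $p$ and is not congruent mod $\mm$ to a form of smaller weight for $\Gamma$.
\item
We have
\[ \lim_{k\to\infty}\frac{\dim S_k}{\dim R_k}
=\frac{\sharp\{\lambda\in K/pK\;|\;Q(\lambda)=0\}}{p^n}. \]
\end{enumerate}
\end{Thm}

Finally, we explain why (B) is observed for Borcherds products.
Let $L=U\oplus U\oplus W_0(-1)$, where $U$ is the hyperbolic plane and $(W_0,q)$ is positive definite.
Let
\[ \psi=\sum_{j\in\Z,\ l\in W_0'}c(j,l)\ee(j\tau+(l,z)),\qquad c(j,l)\in\Z, \]
be a weakly holomorphic Jacobi form of weight $0$ and index $W_0$.
Let $\nu$ be a positive integer such that $c(j,l)=0$ whenever $j-q(l)<-\nu$.
\begin{Thm}\label{thm:prod}
Suppose that the Borcherds product $F$ of $\psi$ is holomorphic of integral weight $k$
(with any character).
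Let $C$ be the index of its first nonzero Fourier--Jacobi coefficient. Assume that
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item $p\nmid C$, or
\item $p>12\nu$ and $\psi\not\equiv0$ mod $p$.
\end{enumerate}
Then, for every $r\ge1$, the congruence $\Delta F\equiv 0$ mod $p^r$ implies $k\equiv s$ mod $p^r$.
\end{Thm}

\begin{Rem}
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item
For a reflective product we can take $\nu=1$, and $\psi\not\equiv0$ mod $p$ as soon as $F$ has a
zero of order prime to $p$. So for $p\ge13$ the weight condition seen in \cite{WW}
is necessary for such products.
\item
The limit in Theorem \ref{thm:filt} (2) is $1/p$ for odd $n$.
Asymptotically, the class $k\equiv s$ mod $p$ has no advantage over the other classes.
\item
Theorems \ref{thm:cusp}, \ref{thm:wt} and \ref{thm:prod} are proved by reduction to elliptic modular
forms. The use of the theta decomposition to restrict the weight is taken from \cite{BK,BKT}.
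Only Theorem \ref{thm:filt} uses integral models of orthogonal Shimura varieties.
\item
We do not treat the primes dividing $6\det L$ or the level, nor the lattices with $n=3,4$ which have no
isotropic plane. The bound on $k$ in Theorem \ref{thm:filt} (1) is not explicit.
\end{enumerate}
\end{Rem}

\section{Preliminaries}
\subsection{Orthogonal modular forms}\label{sub:orth}
We put $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $L_{(p)}=L\otimes\Zp$.
Let $\mathcal A$ be one of the two components of
$\{\mathcal Z\in L\otimes\C\;|\;Q(\mathcal Z)=0,\ (\mathcal Z,\overline{\mathcal Z})>0\}$,
and let ${\rm O}^+(L_{(p)})$ be its stabilizer in ${\rm O}(L_{(p)})$.
An arithmetic subgroup $\Gamma\subset{\rm O}^+(L_{(p)})$ has ``level prime to $p$'' if it contains
the image of a principal congruence subgroup of ${\rm Spin}(L)$ of level prime to $p$.
This class of groups is stable under conjugation by ${\rm O}^+(L_{(p)})$.
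A modular form of weight $k$ for $\Gamma$ is a $\Gamma$-invariant holomorphic function on $\mathcal A$
which is homogeneous of degree $-k$.

A cusp is an isotropic line in $L\otimes\Q$.
Choose a primitive vector $c\in L_{(p)}$ on it and an isotropic $c'\in L_{(p)}$ with $(c,c')=1$.
Let $K$ be the orthogonal complement of $c,c'$ in $L_{(p)}$.
The expansion in Introduction is that of
$F(Z):=F(c'+Z-Q(Z)c)$, a function on a tube domain in $K\otimes\C$.
It is supported on a $\Z$-lattice $\Lambda$ with $\Lambda\otimes\Zp=K$ and, by the Koecher
principle, on the closed positive cone.
Another choice of $(c,c')$ for the same cusp multiplies the $a(\lambda)$ by units of $\OO$
and the $Q(\lambda)$ by a unit of $\Zp$. So the choice does not affect our conditions.

Now choose a primitive isotropic $e\in K$ in the closed positive cone, and an isotropic $e'\in K$ with $(e,e')=1$.
The complement of $e,e'$ in $K$ is $W(-1)$, where $(W,q)$ is a positive definite unimodular
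$\Zp$-lattice of rank $2s$. We write $(\ ,\ )$ also for the bilinear form of $q$.
In the corresponding coordinates $Z=(\tau,z,\tau')$ and $\lambda=(t,l,m)$ we have
\[ Q(\lambda)=tm-q(l),\qquad m=(\lambda,e), \]
and we obtain the Fourier--Jacobi expansion
\begin{equation}\label{eq:FJ}
F=\sum_{m\ge0}\phi_m(\tau,z)\ee(m\tau'),\qquad
\phi_m=\sum_{t,l}a(t,l,m)\ee(t\tau+(l,z)).
\end{equation}
The group $\SL_2(\Z)$ acts on $L_{(p)}$: naturally on $\langle c,e\rangle$, dually on
$\langle c',e'\rangle$ and trivially on $W$.
For $\gamma\in\SL_2(\Z)$, the coefficients of $F|\gamma$ in (\ref{eq:FJ}) are the functions
$\phi_m|\gamma$ defined in Subsection \ref{sub:jac}.

\subsection{Elliptic modular forms mod $p$}\label{sub:ell}
Let $E_k$ be the Eisenstein series of level $1$ with constant term $1$, let $\eta$ be the Dedekind
function, and put $\theta=\frac1{2\pi i}\frac d{d\tau}$.
The reduction $A$ of $E_{p-1}$ is the Hasse invariant, and its expansion is $1$.
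We use the following facts about forms of integral weight and level prime to $p$.
\begin{description}\setlength{\itemsep}{-3pt}
\item[(E1)]
If the coefficients of $f$ lie in an ideal of $\OO$, then so do those of $f|\gamma$ for all
$\gamma\in\SL_2(\Z)$. This is the $q$-expansion principle \cite[Section 1.6]{Ka1}.
\item[(E2)]
For every $r\ge1$ there are a multiple $j$ of $(p-1)p^{r-1}$ and a $p$-integral form $P_r$ of level $1$
and weight $2+j$ with $P_r\equiv E_2$ mod $p^r$ \cite{Se}.
We have $E_{p+1}\equiv E_2$ mod $p$.
\item[(E3)]
The zeros of $A$ are the supersingular points, and they are simple.
The reductions of $E_{p+1}$ and $\eta^{24}$ do not vanish at these points (cf.\ \cite{Ka2}).
\item[(E4)]
If $f\neq0$ is a form over $\F$ of weight $\kappa$ with $\theta f=0$, then $f=A^ag^p$ with $a\ge0$
and a form $g$ of weight $w\ge0$, where $\kappa=a(p-1)+pw$ \cite{Ka2}.
\end{description}

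\subsection{Jacobi forms}\label{sub:jac}
Let $k\in\Z$ and $0\le m\in\Zp$. For
$\gamma=\left(\begin{smallmatrix}*&*\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\SL_2(\Z)$,
$J=\gamma_3\tau+\gamma_4$ and $v=(\alpha,\beta)\in W^2$, we put
\begin{align*}
(\phi|\gamma)(\tau,z)&=J^{-k}\,\ee(-m\gamma_3q(z)/J)\,\phi(\gamma\tau,z/J),\\
\phi^v(\tau,z)&=\ee\bigl(m(q(\alpha)\tau+(\alpha,z))\bigr)\,\phi(\tau,z+\alpha\tau+\beta).
\end{align*}
By a Jacobi form of weight $k$ and index $m$ we mean a holomorphic function $\phi$ such that
\begin{itemize}\setlength{\itemsep}{-3pt}
\item $\phi$ is invariant under a principal congruence subgroup of level prime to $p$, and under $W_1^2$
for some $\Z$-lattice $W_1$ with $W_1\otimes\Zp=W$;
\item every $\phi|\gamma$ is supported on the pairs $(t,l)$ with $t\ge0$ and $tm\ge q(l)$.
\end{itemize}
The $\phi_m$ in (\ref{eq:FJ}) are Jacobi forms. If $\phi$ is one, then so are $\phi|\gamma$ and $\phi^v$, and
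\begin{equation}\label{eq:comm}
(\phi|\gamma)^{v}=\zeta\cdot\bigl(\phi^{v\gamma^{-1}}\bigr)|\gamma
\end{equation}
with a root of unity $\zeta$ (cf.\ \cite[Section 1]{EZ}).
Let $\Delta_m$ be the heat operator, which multiplies the coefficient at $(t,l)$ by $tm-q(l)$.
It commutes with $\phi\mapsto\phi^v$, and $\Delta F=\sum_m(\Delta_m\phi_m)\ee(m\tau')$.

\begin{Lem}\label{lem:inv}
Let $\chi$ be $\phi$ or $\Delta_m\phi$ for a Jacobi form $\phi$, and let $\mathfrak a$ be an ideal of $\OO$.
Then $\chi$ has coefficients in $\mathfrak a$ if and only if $\chi^v(\tau,0)$ has coefficients in
$\mathfrak a$ for all $v\in W^2$.
\end{Lem}
\begin{proof}
The ``only if'' part is clear. Conversely, let $b(t,l)$ be the coefficients of $\chi$ and fix $t$.
Taking $v=(0,\beta)$, we see that the finite sum $\sum_lb(t,l)\ee((l,\beta))$ lies in $\mathfrak a$.
The vectors $l$ lie in a $\Z$-lattice which spans $W$.
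Since $W$ is unimodular, every character of this lattice of order prime to $p$ has the form
$l\mapsto\ee((l,\beta))$ with $\beta\in W$.
Choose $M$ prime to $p$ such that the $l$ in the sum are distinct mod $M$.
Fourier inversion mod $M$ gives $b(t,l)\in\mathfrak a$.
\end{proof}

For a Jacobi form $\phi$ we define $f_\phi$ and $g_\phi$ by
\begin{equation}\label{eq:fg}
f_\phi(\tau)=\phi(\tau,0),\qquad
(\Delta_m\phi)(\tau,0)=g_\phi+\frac{m(k-s)}{12}E_2f_\phi .
\end{equation}
\begin{Lem}\label{lem:fg}
We have $f_{\phi|\gamma}=f_\phi|_k\gamma$ and $g_{\phi|\gamma}=g_\phi|_{k+2}\gamma$ for $\gamma\in\SL_2(\Z)$.
In particular, $f_\phi$ and $g_\phi$ are modular forms of weights $k$ and $k+2$, of level prime to $p$.
\end{Lem}
\begin{proof}
Put $\widetilde\phi=\exp(\pi^2mq(z)E_2(\tau)/3)\,\phi$.
The transformation law of $E_2$ gives
$\widetilde{\phi|\gamma}(\tau,z)=J^{-k}\widetilde\phi(\gamma\tau,z/J)$.
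Let $D$ be the differential operator in $z$ with $D\,\ee((l,z))=q(l)\ee((l,z))$.
It is homogeneous of order $2$, and $Dq=-s/(4\pi^2)$. Therefore
\[ (D\widetilde\phi)(\tau,0)=(D\phi)(\tau,0)-\frac{ms}{12}E_2f_\phi \]
transforms with weight $k+2$. So does the Serre derivative $\theta f_\phi-\frac k{12}E_2f_\phi$.
Since $\Delta_m=m\theta-D$, we have
$g_\phi=m\bigl(\theta f_\phi-\frac k{12}E_2f_\phi\bigr)-(D\widetilde\phi)(\tau,0)$.
\end{proof}

\section{Independence of the cusp}
\begin{Prop}\label{prop:jac}
Let $\phi$ be an integral Jacobi form, $\gamma\in\SL_2(\Z)$ and $\mathfrak a\ne0$ an ideal of $\OO$.
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item If $\phi\equiv0$ mod $\mathfrak a$, then $\phi|\gamma\equiv0$ mod $\mathfrak a$.
In particular, $\phi|\gamma$ is integral.
\item If $\Delta_m\phi\equiv0$ mod $\mathfrak a$, then $\Delta_m(\phi|\gamma)\equiv0$ mod $\mathfrak a$.
\end{enumerate}
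\end{Prop}
\begin{proof}
(1) All $f_{\phi^v}$ vanish mod $\mathfrak a$.
By (\ref{eq:comm}), Lemma \ref{lem:fg} and (E1), so do all $f_{(\phi|\gamma)^v}$.
Now apply Lemma \ref{lem:inv}.

\noindent
(2) Choose $r$ with $p^r\in\mathfrak a$, and take $j$ and $P_r$ from (E2).
For an integral Jacobi form $\chi$ of weight $k$ and index $m$, we put
\[ G_\chi:=E_{p-1}^{\,j/(p-1)}g_\chi+\frac{m(k-s)}{12}P_rf_\chi . \]
This is a modular form of weight $k+2+j$, and $G_{\chi|\gamma}=G_\chi|\gamma$.
By (\ref{eq:fg}), $f_\chi$ and $g_\chi$ are integral and
$G_\chi\equiv(\Delta_m\chi)(\tau,0)$ mod $p^r$.
Hence all $G_{\phi^v}$ vanish mod $\mathfrak a$.
By (\ref{eq:comm}) and (E1), so do all $G_{(\phi|\gamma)^v}$.
Since $\phi|\gamma$ is integral by (1), we get
$(\Delta_m(\phi|\gamma))^v(\tau,0)\equiv0$ mod $\mathfrak a$ for all $v$.
Lemma \ref{lem:inv} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
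We first compare two distinct cusps which are orthogonal to each other.
Choose $c$ on the first one, and choose $e$ so that $c,e$ span the plane containing both.
The second cusp contains a primitive vector of $\Z c+\Z e$.
Hence, for a suitable $\gamma\in\SL_2(\Z)$, an expansion of $F$ at the second cusp
is given by that of $F|\gamma$ at the first.
We apply Proposition \ref{prop:jac} to every $\phi_m$.
It shows that integrality and both congruences pass from the first cusp to the second.

If two cusps are not orthogonal, they span a hyperbolic plane.
Its orthogonal complement is isotropic, because $L\otimes\Q$ has Witt index $2$.
So there is a third cusp orthogonal to both, and the first case applies twice.
\end{proof}

\section{The possible weights}
In this section we prove Theorem \ref{thm:wt}. Corollary \ref{cor:range} follows at once,
since $k\equiv s-a$ mod $p$ in (\ref{eq:wt}), and $2w\equiv n$ mod $2$.

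\subsection{Necessity}
Let $F$ be essential and singular mod $p$. Take $\lambda\notin pK$ with $a(\lambda)\notin\mm$.
The lattice $K$ is spanned by isotropic vectors, namely by $e$, $e'$ and the vectors $x+e+q(x)e'$ with $x\in W$.
As $K$ is unimodular, we may therefore choose $e$ so that $m=(\lambda,e)$ is a unit of $\Zp$.

Invariance of $\phi_m$ under $W_1$ gives the theta decomposition (cf.\ \cite[Section 5]{EZ})
\begin{align*}
\phi_m&=\sum_{\mu}h_\mu(\tau)\sum_{l\in\mu+mW_1}\ee\Bigl(\frac{q(l)}m\tau+(l,z)\Bigr),\\
h_\mu&=\sum_ta(t,\mu,m)\,\ee\Bigl(\frac{tm-q(\mu)}m\tau\Bigr),
\end{align*}
where $\mu$ runs over finitely many classes in $W/mW_1$.
Since $m$ is a unit and $W$ is unimodular, these theta functions have level prime to $p$.
So the $h_\mu$ are holomorphic modular forms of weight $k-s$ and level prime to $p$.
One of them, say $h$, is nonzero mod $\mm$, and $\theta h\equiv0$ mod $\mm$ because $F$ is singular mod $p$.

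If $n$ is even, (E4) gives (\ref{eq:wt}).
If $n$ is odd, we apply (E4) to $h\eta^p$, which has integral weight and level prime to $p$.
We get $h\eta^p\equiv A^ag^p$. The form $g$ is nonzero and vanishes at $i\infty$, so its weight $w'$ is at least $1$.
Then (\ref{eq:wt}) holds with $w=w'-\frac12$.

\subsection{Sufficiency}
Let $k$ be an integer of the form (\ref{eq:wt}). We put
\[ h:=E_{p-1}^{\,a}\,\eta(24\tau)^{2pw}=\sum_{j\ge0}b(j)\ee(j\tau). \]
This form has weight $k-s$. Moreover $b(2pw)=1$, and $b(j)\equiv0$ mod $p$ unless $p\mid j$.

Choose an even $\Z$-lattice $W_0$ with $W_0\otimes\Zp=W$, and let $N$ be $576$ times its level.
Then $p\nmid N$. We put
\[ K_0=\Z e\oplus\Z e'\oplus W_0(-1),\qquad M=\Z c\oplus\Z Nc'\oplus K_0, \]
so that $M\otimes\Zp=L_{(p)}$.
The product of $h$ and the theta series of $W_0$ is a form of weight $k$ for $\Gamma_0(N)$
with a real character $\chi$.
Equivalently, the $\C[K_0'/K_0]$-valued function $\mathbf h=h\,\mathfrak e_0$ satisfies
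$\mathbf h|\gamma=\chi(\gamma_4)\mathbf h$ for $\gamma\in\Gamma_0(N)$.
Here the slash operator includes the Weil representation of $K_0$.

A modular form for the Weil representation of $M$ is a family of $\C[K_0'/K_0]$-valued functions
$\mathbf f_{x,y}$, indexed by the classes $xc/N+yc'$ with $x,y\in\Z/N\Z$. Put
\[ \widehat{\mathbf f}(y,d)=\sum_{x \bmod N}\ee(dx/N)\,\mathbf f_{x,y}. \]
Checking the two standard generators of $\SL_2(\Z)$, we see that the transformation law of $\mathbf f$ is equivalent to
$\widehat{\mathbf f}(u)|\gamma=\widehat{\mathbf f}(u\gamma)$ for all $u\in(\Z/N\Z)^2$ and $\gamma\in\SL_2(\Z)$.
Hence we obtain a holomorphic $\mathbf f$ of weight $k-s$ by putting
$\widehat{\mathbf f}((0,1)\gamma)=\mathbf h|\gamma$, and $\widehat{\mathbf f}=0$ outside the orbit of $(0,1)$.

By Borcherds \cite[Theorem 14.3]{Bor2}, the additive lift of $\mathbf f$ is a holomorphic
modular form $\Psi$ of weight $k$ for the discriminant kernel of $M$.
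This group has level prime to $p$.
The nonconstant terms of $\Psi$ are the products of $d^{k-1}\ee(d(\lambda,Z))$, $d\ge1$, with the coefficient of
$\widehat{\mathbf f}(0,d)$ at the class of $\lambda\in K_0'$ and the exponent $Q(\lambda)$.
Since $\widehat{\mathbf f}(0,d)=\chi(d)\mathbf h$, this reads
\[ \Psi(Z)={\rm const}+\sum_{\lambda}\sum_{d\ge1}\chi(d)d^{k-1}b(Q(\lambda))\,\ee(d(\lambda,Z)), \]
where $\lambda$ runs over the nonzero vectors of $K_0$ in the closed positive cone.

The map $Z\mapsto2Z$ comes from ${\rm O}^+(L_{(p)})$.
So $F(Z):=\Psi(Z)-\Psi(2Z)$ is again a modular form of weight $k$ and level prime to $p$.
It has no constant term, and hence it is integral.
We have $\Delta F\equiv0$ mod $p$, because $jb(j)\equiv0$ mod $p$ for all $j$.
The vector $(2pw,0,1)$ is primitive in $K_0$ and does not lie in $pK$, and its coefficient in $F$ is $1$.
Thus $F$ is essential and singular mod $p$. This proves Theorem \ref{thm:wt}.

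\section{Borcherds products}
\begin{Lem}\label{lem:ss}
Let $\phi$ be an integral Jacobi form of weight $k$ and index $m\in\Zp^\times$.
Suppose that $\Delta_m\phi\equiv0$ mod $p^r$ and $k\not\equiv s$ mod $p^r$.
Then, for every $\beta\in W$, the reduction of $\phi(\tau,\beta)$ vanishes at all supersingular points.
\end{Lem}
\begin{proof}
We may replace $\phi$ by $\phi^{(0,\beta)}$ and assume $\beta=0$.
Write $m(k-s)/12=up^i$ with $u\in\Zp^\times$ and $i<r$.
By (\ref{eq:fg}), the modular form $g=p^{-i}g_\phi$ is integral, and $g\equiv-uE_2f_\phi$ mod $p$. Hence
\[ E_{p-1}\,g\equiv-u\,E_{p+1}f_\phi \bmod{p}. \]
Both sides have weight $k+p+1$, so their reductions are equal. The claim follows from (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
By Gritsenko \cite[Theorem 4.2]{Gr}, the Fourier--Jacobi expansion of $F$ begins with
\[ F=B\,\ee(C\tau')-B\psi\,\ee((C+1)\tau')+\cdots,\qquad
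B=\eta^{c(0,0)}\prod_{l>0}\Bigl(\frac{\vartheta(\tau,(l,z))}{\eta}\Bigr)^{c(0,l)}. \]
Here $\vartheta$ is the odd Jacobi theta function, and
$2Cq(z)=\sum_{l>0}c(0,l)(l,z)^2$. In particular $C\in\Zp$.
The multipliers of $\eta$ and $\vartheta$ have level prime to $p$.
So $B$ and $B\psi$ are integral Jacobi forms of weight $k$ in the sense of Subsection \ref{sub:jac}.

We call $\beta\in W$ generic if $(l,\beta)\notin\Z$ for all $l\ne0$ with $c(0,l)\ne0$.
For generic $\beta$, the number $\ee((l,\beta))$ is a nontrivial root of unity of order prime to $p$, so
$1-\ee((l,\beta))\in\OO^\times$.
By the triple product formula, $B(\tau,\beta)$ has no zero in the upper half plane, and both it and its inverse have
integral expansions.
Thus $B(\tau,\beta)$ divides a power of $\eta^{24}$ in the ring of integral modular forms.
By (E3), its reduction vanishes at no supersingular point.

Suppose now that $\Delta F\equiv0$ and $k\not\equiv s$ mod $p^r$.
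If $p\nmid C$, then Lemma \ref{lem:ss} applied to $B$ gives a contradiction.
So we may assume that $p\mid C$ and that (2) holds.
By the choice of $\nu$,
\[ \psi_1:=\eta^{24\nu}\psi=\sum_{j,l}c_1(j,l)\ee(j\tau+(l,z)) \]
is a holomorphic Jacobi form of weight $12\nu\le p-1$.
Lemma \ref{lem:ss} applies to $B\psi$, whose index is $C+1$.
It shows that, for generic $\beta$, the reduction of $\psi_1(\tau,\beta)$ is divisible by $A$.
The quotient has weight $\le0$, so the expansion of $\psi_1(\tau,\beta)$ is constant mod $\mm$.

The characters $l\mapsto\ee((l,\beta))$ mod $\mm$ with generic $\beta$ are Zariski dense in the torus
${\rm Hom}(W_0',\F^\times)$.
Hence $c_1(j,l)\equiv0$ mod $p$ for all $j>0$.
For $j=0$ only $l=0$ occurs, and $c_1(0,0)=c_1(q(\alpha),\alpha)$ for any nonzero $\alpha\in W_0$.
Therefore $\psi\equiv0$ mod $p$, contrary to (2).
\end{proof}

\section{Singular forms of every large filtration}
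This section contains the proof of Theorem \ref{thm:filt}.
The point is that $\Delta$ is linear over $p$-th powers, so its formal solutions are generated by algebraic ones.
Near a one-dimensional boundary component, every function of $\tau$ alone is a formal solution.

\subsection{The reduction of the modular variety}
We fix $c,c',e,e'$. Inside the given group, we take for $\Gamma$ the group defined by a neat level subgroup
of ${\rm GSpin}(L)$ which is hyperspecial at $p$.
The quotient $\Gamma\backslash\mathbb P(\mathcal A)$ has a smooth integral model \cite{MP1}
with toroidal and minimal compactifications \cite{MP2};
see also \cite{HM} for the boundary charts and the $q$-expansion principle in the orthogonal case.
Let $X\subset\overline X$ be the fibres over $\F$ of the model and of a smooth toroidal compactification.
They are smooth and irreducible of dimension $n$.
Let $\omega$ be the line bundle of forms of weight $1$. We quote the following facts.
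\begin{description}\setlength{\itemsep}{-3pt}
\item[(G1)]
The ring $R=\bigoplus_kR_k$ is a finitely generated graded domain, and $X$ is an open subset of ${\rm Proj}\,R$.
For large $k$, the sections in $R_k$ generate $\omega^k$ on $X$.
\item[(G2)]
The boundary stratum $\mathcal D$ attached to $\langle c,e\rangle$ is a divisor.
It is a torsor under an abelian scheme over a modular curve $Y$ of level prime to $p$.
The completion of $\overline X$ along $\mathcal D$ is that of a line bundle on $\mathcal D$ along its zero section,
and on it $\omega$ is the pullback of the Hodge bundle of $Y$.
The resulting expansion of a modular form is (\ref{eq:FJ}).
\item[(G3)]
At the cusp $c$, the completions of $\overline X$ are those of a torus embedding with character group $\Lambda$,
and they give the Fourier expansion.
\item[(G4)]
There is an integral form $E$ for $\Gamma$, of positive weight $b$ prime to $p$, with $E\equiv1$ mod $\mm$.
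\end{description}
For (G4), one lifts a large power of the Siegel Hasse invariant, with exponent prime to $p$, to characteristic
$0$ (cf.\ \cite[Chapter V]{FC}), and pulls it back by the Kuga--Satake map.
This map sends $c$ to a totally degenerate cusp and multiplies weights by a power of $2$.
Replacing $E$ by a power, we may assume
\begin{equation}\label{eq:b}
b(s-b)\not\equiv0\bmod{p}.
\end{equation}

Order the Fourier series first by $m$ and then by $t$.
In this way they lie in an iterated Laurent series field
$\Omega=\F(x_1,\dots,x_{n-2})((x_{n-1}))((x_n))$,
where the $x_i$ are the monomials attached to a suitable basis of $\Lambda$.
The monomials attached to representatives of $\Lambda/p\Lambda=K/pK$ form a basis of $\Omega$ over $\Omega^p$.
The operator $\Delta$ is $\Omega^p$-linear and diagonal in this basis, with eigenvalues $Q(\lambda)$. Hence
\begin{equation}\label{eq:rank}
\dim_{\Omega^p}\ker(\Delta|\Omega)=N_p:=\sharp\{\lambda\in K/pK\;|\;Q(\lambda)=0\}.
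\end{equation}

Let $\mathcal K_k\subset\Omega$ be the space of expansions of rational sections of $\omega^k$.
Then $\mathcal K:=\mathcal K_0$ is the function field of $X$.
By (G3), the forms $dx_i/x_i$ are a basis of $\Omega^1_{\mathcal K}\otimes_{\mathcal K}\Omega$.
So a $p$-basis of $\mathcal K$ is also a $p$-basis of $\Omega$, and multiplication gives
\begin{equation}\label{eq:base}
\mathcal K_k\otimes_{\mathcal K^p}\Omega^p\cong\Omega\qquad\text{for every }k.
\end{equation}

\subsection{Rational solutions}
\begin{Lem}\label{lem:rat}
We have $\Delta\mathcal K_k\subset\mathcal K_{k+b+2}$, and the kernel of $\Delta$ on $\mathcal K_k$ has dimension
$N_p$ over $\mathcal K^p$.
\end{Lem}
\begin{proof}
For an integral form $F$ of weight $\kappa$, the Rankin--Cohen bracket
\[ (s-\kappa)(s-b)\Delta(FE)-(s-b)(s-\kappa-b)E\,\Delta F-(s-\kappa)(s-\kappa-b)F\,\Delta E \]
is a modular form of weight $\kappa+b+2$ (see \cite{WW}).
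It is congruent to $b(s-b)\Delta F$ mod $\mm$.
By (\ref{eq:b}) we get $\Delta R_\kappa\subset R_{\kappa+b+2}$.
Every element of $\mathcal K_k$ has the form $F/G^p$ with homogeneous $F,G\in R$, and
$\Delta(F/G^p)=(\Delta F)/G^p$. This gives the first claim.
The second one follows from (\ref{eq:rank}) and (\ref{eq:base}), since kernels commute with extension of the base field.
\end{proof}

Let $y$ be a supersingular point of $Y$, and let $\xi\in\overline X$ be the generic point of the fibre of
$\mathcal D$ over $y$. It has codimension $2$ in $\overline X$.
\begin{Prop}\label{prop:gen}
For every integer $j$ there is $\sigma\in\mathcal K_j$ such that $\Delta\sigma=0$, $\sigma\notin\Omega^p$, and
$\sigma$ generates $\omega^j$ at $\xi$.
\end{Prop}
\begin{proof}
Let $O$ be the local ring of $\overline X$ at $\xi$, and let $u$ be a local equation of $\mathcal D$.
By (G2), the $u$-adic completion of $O$ is $\widehat O=O_{\mathcal D,\xi}[[u]]$, and it embeds in $\Omega$.
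Let $M\subset\mathcal K_j$ be the stalk of $\omega^j$ at $\xi$, and put $S=\ker(\Delta|M)$.
Since $O$ is finite over $O^p$, we have
\[ \widehat M:=\widehat OM=M\otimes_{O^p}\widehat O^p. \]
We tensor the exact sequence $0\to S\to M\to\mathcal K_{j+b+2}$ of $O^p$-modules with the flat algebra $\widehat O^p$.
By (\ref{eq:base}), $\mathcal K_{j+b+2}\otimes_{O^p}\widehat O^p$ embeds in $\Omega$. Therefore
\begin{equation}\label{eq:ker}
\ker(\Delta|\widehat M)=\widehat O^pS .
\end{equation}

Let $\epsilon$ be a generator of the Hodge bundle of $Y$ at $y$, and let $\varpi$ be a uniformizer at $y$.
By (G2), $\epsilon^j$ generates $\widehat M$.
The expansions of $\epsilon^j$ and $\varpi\epsilon^j$ involve only the isotropic vectors $(t,0,0)$.
So both are killed by $\Delta$, and both lie in $\widehat O^pS$ by (\ref{eq:ker}).
It follows that $S$ contains a generator $\sigma_1$ of $M$.
Since $d\varpi\neq0$, we have $\varpi\notin\Omega^p$.
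Hence $\epsilon^j$ and $\varpi\epsilon^j$ do not both lie in $\Omega^p$, and so $S$ contains an element
$\sigma_2\notin\Omega^p$.
For all but at most two $\alpha\in\F$, the element $\sigma=\sigma_1+\alpha\sigma_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
(1) Let $\overline E$ be the reduction of $E$.
On the completion along $\mathcal D$ we have $\overline E{}^{\,p-1}=A^b$, because both sides have the same weight and
the expansion $1$.
So $\overline E$ vanishes at $\xi$, but not along $\mathcal D$.
As $\mathcal D$ is the only boundary divisor through $\xi$, there is a prime divisor $H$ of $X$
on which $\overline E$ vanishes and whose closure contains $\xi$.

Fix $j$ with $0\le j<p$, and take $\sigma$ from Proposition \ref{prop:gen}.
It is regular and nonzero at the generic point of $H$.
By (G1), $\sigma=F_0/G_0$ with homogeneous $F_0,G_0\in R$ which do not vanish identically on $H$.
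For every large $i$ we can choose a multiple $G\in R_i$ of $G_0$ which does not vanish identically on $H$. Then
\[ \overline F:=\sigma G^p\in R_k,\qquad k=j+pi. \]
We have $\Delta\overline F=0$ and $\overline F\notin\Omega^p$.
So any integral lift $F$ of $\overline F$ is essential and singular mod $p$.

Suppose that $\overline F$ has the same expansion as some $\overline F_1\in R_{k_1}$ with $k_1<k$. Then
$\overline F{}^{\,b}=\overline F{}_1^{\,b}\,\overline E{}^{\,k-k_1}$ in $R_{bk}$.
The right hand side vanishes on $H$ and the left hand side does not, which is a contradiction.
Since $j$ was arbitrary, this proves (1).

\noindent
(2) Fix $j$ again. Let $G\in R$ act on $\bigoplus_iR_{j+pi}$ as multiplication by $G^p$.
By (G1) this is a finitely generated graded $R$-module, and its generic rank is
$\dim_{\mathcal K^p}\mathcal K_j=p^n$.
The subspace $\bigoplus_iS_{j+pi}$ is a graded submodule, of generic rank $N_p$ by Lemma \ref{lem:rat}.
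Comparing the leading terms of the Hilbert functions, we obtain
\[ \lim_{i\to\infty}\frac{\dim S_{j+pi}}{\dim R_{j+pi}}=\frac{N_p}{p^n}. \]
The limit does not depend on $j$, and (2) follows.
\end{proof}

\end{document}
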